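\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}

\title[Growth of the Dominance Hierarchy]{The Exact Growth of the Dominance Hierarchy of a Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dom}{\unrhd}
\DeclareMathOperator{\dep}{dp}

\subjclass[2020]{20F55 (05A15, 20F10, 20F65)}
\keywords{Coxeter groups, root systems, dominance, growth rate, Perron numbers}

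\begin{document}

\begin{abstract}
A root $x$ of a Coxeter group $W$ \emph{dominates} a root $y$ if every element of $W$ that makes $x$ negative does the same to $y$. Let $D_n$ consist of the positive roots that dominate exactly $n$ other positive roots. For $W$ of finite rank, B.~Brink and R.~B.~Howlett proved that $D_0$ is finite, and X.~Fu proved that $\#D_n\le(\#D_0)^{n+1}-(\#D_0)^n$ for $n\geq1$. The enumeration of these sets was later posed as a problem by M.~Dyer, S.~Fishel, C.~Hohlweg and A.~Mark. We show that $\sum_n\#D_n\,t^n$ is a rational function, given by an explicit finite matrix. Our main result is that for every infinite Coxeter group of finite rank,
\[
\#D_n=C\omega^n+O(\mu^n),
\]
where $\omega$ is the growth rate of $W$, $C>0$ and $0<\mu<\omega$. We also prove the sharp bound $\#D_n\le\#D_0(\#D_0-1)^n$. It follows from the main result that the growth rate of every Coxeter group of exponential growth is a Perron number, as R.~Kellerhals and G.~Perren conjectured for cocompact hyperbolic reflection groups.
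\end{abstract}

\maketitle

\section{Background on Roots and Walls}

\begin{definition}
Let $(W,R)$ be a Coxeter system with $R=\{\,r_a\mid a\in\Pi\,\}$ finite, and let $m_{ab}$ be the order of $r_ar_b$. Give the real vector space with basis $\Pi$ the bilinear form $(a,b)=-\cos(\pi/m_{ab})$, read as $-1$ when $m_{ab}=\infty$, and let $W$ act by $r_av=v-2(v,a)a$. The \emph{root system} is $\Phi=W\Pi$. Its elements with non-negative coefficients form the set $\Phi^+$ of \emph{positive roots}, and $\Phi^-=-\Phi^+$.
\end{definition}

The rank $\#R$ is finite throughout. Standard facts quoted without reference can be found in \cite{BB} or \cite{Davis}. We write $\ell$ for the length function, $r_x$ for the reflection in a root $x$, and $N(w)=\{\,x\in\Phi^+\mid wx\in\Phi^-\,\}$. A product $w_1w_2\cdots w_k$ is \emph{reduced} if its length is $\sum\ell(w_i)$, and $v\le w$ means that $w=v\cdot(v^{-1}w)$ is reduced. The \emph{growth rate} of $W$ is
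\[
\omega=\lim_{n\to\infty}\#\{\,w\in W\mid\ell(w)\le n\,\}^{1/n}.
\]
When $W$ is infinite, $W(t)=\sum_{w\in W}t^{\ell(w)}$ has radius of convergence $1/\omega$.

\begin{definition}\textup{(\cite{BH}, \cite{Fu})}
For $x\in\Phi$ put $H(x)=\{\,w\in W\mid w^{-1}x\in\Phi^-\,\}$. We say that $x$ \emph{dominates} $y$, and write $x\dom y$, if $H(x)\subseteq H(y)$. For $x\in\Phi^+$ let $h(x)$ be the number of positive roots other than $x$ that $x$ dominates, and set
\[
D_n=\{\,x\in\Phi^+\mid h(x)=n\,\}.
\]
The roots in $D_0$, which include those in $\Pi$, are called \emph{elementary}.
\end{definition}

For positive $x$ we have $H(x)=\{\,w\mid\ell(r_xw)<\ell(w)\,\}$. So the numbers $\#D_n$ depend only on $(W,R)$, and our results on them also hold for the more general root bases of \cite{Fu}.

Brink and Howlett \cite{BH} proved that $D_0$ is finite. Fu \cite[Corollaries 3.9 and 3.21]{Fu} extended this to every $D_n$, showing that for infinite $W$ and $n\geq1$,
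\begin{equation}\label{eq:fu}
1\le\#D_n\le(\#D_0)^{n+1}-(\#D_0)^n.
\end{equation}
The roots in $D_0\cup\dots\cup D_m$ are now called \emph{$m$-small}, and they index the hyperplanes of the $m$-Shi arrangement. Their number is well known for affine groups (see \cite{HNW}). Dyer, Fishel, Hohlweg and Mark \cite{DFHM} point out that it is unknown even for hyperbolic groups, and ask for it in all indefinite types. For roots counted by depth rather than by $h$, de Man \cite{dM,dM26} proved that the generating function is rational.

We compute the generating function of $\#D_n$ in Theorem~\ref{th:rational}, sharpen the upper bound in \eqref{eq:fu} in Proposition~\ref{pp:sharp}, and determine the asymptotics of $\#D_n$ in Theorem~\ref{th:main}. The problem in \cite{DFHM} also asks for the number of $m$-low elements, which we do not treat.

Recall that the \emph{depth} of $x\in\Phi^+$ is $\dep(x)=\min\{\,\ell(w)\mid wx\in\Phi^-\,\}$. Dominance is a $W$-invariant partial order on $\Phi$, reversed by negation, and no negative root dominates a positive one.

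\begin{proposition}\label{pp:basic}
\textup{(i)} Two roots $x,y$ are comparable under dominance if and only if $(x,y)\geq1$. In particular, if $x,y\in\Phi^+$ and $(x,y)\le-1$, then $x\dom-y$, and no element of $W$ makes both $x$ and $y$ negative.

\noindent\textup{(ii)} If $x,y\in\Phi$ and $|(x,y)|<1$, then $\langle r_x,r_y\rangle$ is finite. The set $\Gamma=\{\,(x,y)\mid x,y\in\Phi\,\}\cap(-1,1)$ is finite.

\noindent\textup{(iii)} Let $a\in\Pi$ and $x\in\Phi^+\setminus\{a\}$. Then $\dep(r_ax)-\dep(x)$ is $1$, $0$ or $-1$ according as $(x,a)$ is negative, zero or positive. Likewise $h(r_ax)-h(x)$ is $1$, $0$ or $-1$ according as $(x,a)\le-1$, $|(x,a)|<1$ or $(x,a)\geq1$.

\noindent\textup{(iv)} If $x\in\Phi^+$, then $\ell(r_x)=2\dep(x)-1$, and $r_x$ has a palindromic reduced word.
\end{proposition}

\begin{proof}
For (i) see \cite[Lemma 3.2]{Fu}, and for (ii) see \cite[Section 4.5]{BB}. Part (iii) is \cite[Lemma 1.7]{BH} together with \cite[Proposition 3.3]{DH}, and (iv) is \cite[Propositions 2.3 and 2.4]{DFHM}.
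\end{proof}

A sequence $a_1,\dots,a_k$ in $\Pi$ \emph{ascends from} $x\in\Phi^+$ if
\[
(r_{a_{i-1}}\cdots r_{a_1}x,\,a_i)<0\qquad(1\le i\le k).
\]
We say that it \emph{spells} $w=r_{a_k}\cdots r_{a_1}$ and \emph{ends at} $wx$. By (iii) and (iv), the sequence ascends exactly when $\ell(wr_xw^{-1})=\ell(r_x)+2k$. In that case it is a reduced word for $w$, and every other reduced word for $w$ ascends too. We may therefore say that $w$ itself ascends from $x$, and
\begin{equation}\label{eq:asc}
\text{$w$ ascends from $x$}\iff\text{$w\cdot r_x\cdot w^{-1}$ is reduced.}
\end{equation}
The set $N(w)$ then consists of the $k$ distinct roots $r_{a_1}\cdots r_{a_{i-1}}a_i$, and each of them has negative inner product with $x$.

We regard $W$ as the vertex set of its Cayley graph, with edges $\{w,wr_a\}$. The \emph{wall} $\partial x=\partial(-x)$ is the partition of $W$ into the \emph{half-spaces} $H(x)$ and $H(-x)=H(x)^c$. Note that $gH(x)=H(gx)$. Each edge crosses exactly one wall, and a path is geodesic if and only if it crosses no wall twice. Moreover $v\le w$ if and only if every wall separating $1$ from $v$ separates $1$ from $w$.

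A wall \emph{cuts} a subset of $W$ if that subset meets both of its half-spaces. Two walls $\partial x$ and $\partial y$ are \emph{transverse} if $\partial y$ cuts both $H(x)$ and $H(-x)$. By Proposition~\ref{pp:basic}~(i), this is equivalent to $|(x,y)|<1$.

\section{Types of Roots}

In this section we attach to each positive root a finite amount of information which determines the sequences that ascend from it and the behaviour of $h$ along them. The construction is modelled on the automaton of Brink and Howlett \cite{BH}. Other automata related to ascending sequences appear in \cite{dM} and \cite{BHS}.

\begin{definition}
For $s\in\R$ write $[s]=\max(-1,\min(1,s))$. The \emph{type} of $x\in\Phi^+$ is the function $\sigma_x\colon D_0\to\Gamma\cup\{\pm1\}$ given by $\sigma_x(b)=[(x,b)]$.
\end{definition}

Since $D_0$ and $\Gamma$ are finite, there are finitely many types.

\begin{lemma}\label{lem:trans}
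Suppose that $x\in\Phi^+$ and $a\in\Pi$ satisfy $(x,a)<0$. Then $\sigma_{r_ax}$ depends only on $\sigma_x$ and $a$. Explicitly, for $b\in D_0$,
\begin{equation}\label{eq:trans}
\sigma_{r_ax}(b)=
\begin{cases}
-\sigma_x(a)&\text{if }b=a,\\
\sigma_x(r_ab)&\text{if $b\neq a$ and }(a,b)>-1,\\
[\,\sigma_x(b)-2(a,b)\sigma_x(a)\,]&\text{if }(a,b)\le-1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We have $(r_ax,b)=(x,r_ab)=(x,b)-2(a,b)(x,a)$. This settles the first case. It also settles the second, in which $r_ab\in D_0$ by Proposition~\ref{pp:basic}~(iii).

Let $(a,b)\le-1$, so that $a\dom-b$ and $b\dom-a$. Note that a positive root whose inner product with an elementary root is at least $1$ dominates that root. If $(x,a)\le-1$, then $r_ax\dom a\dom-b$, and both sides of \eqref{eq:trans} equal $-1$.

Suppose instead that $-1<(x,a)<0$. Then $(x,b)<1$, since otherwise $x\dom b\dom-a$ and $(x,a)\le-1$. If $(x,b)\le-1$, both sides again equal $-1$. In the remaining case $\sigma_x(a)=(x,a)$ and $\sigma_x(b)=(x,b)$, and the formula is immediate.
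\end{proof}

\begin{definition}
Let $\G$ be the directed graph whose vertices are the types, with one edge labelled $a$ from $\sigma=\sigma_x$ to $\tau=\sigma_{r_ax}$ for each $a\in\Pi$ with $\sigma(a)<0$. Following \cite[Section 4.7]{BB}, call this edge \emph{long} if $\sigma(a)=-1$, and \emph{short} otherwise. Its \emph{weight} is $1/\nu(\tau)$, where
\[
\nu(\tau)=\#\{\,b\in\Pi\mid\tau(b)>0\,\}.
\]
Let $M(t)$ be the matrix whose $(\sigma,\tau)$ entry is the total weight of the short edges from $\sigma$ to $\tau$, plus $t$ times the total weight of the long ones.
\end{definition}

By Lemma~\ref{lem:trans}, the sequences ascending from $x$ correspond bijectively to the paths in $\G$ starting at $\sigma_x$. Along such a path every edge adds $1$ to the depth, while $h$ increases by $1$ at long edges and is unchanged at short ones.

The weight of a path is the product of the weights of its edges. Let $P(x,y)$ be the total weight of the sequences that ascend from $x$ and end at $y$.

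\begin{lemma}\label{lem:weight}
For all $x,y\in\Phi^+$ we have $P(x,y)\le1$ and $\sum_{a\in\Pi}P(a,y)=1$.
\end{lemma}

\begin{proof}
Clearly $P(x,x)=1$, and $P(x,y)=0$ for $y\in\Pi\setminus\{x\}$. For any other $y$, sorting the sequences by their last term shows that $P(x,y)$ is the average of $P(x,r_by)$ over the $b\in\Pi$ with $(y,b)>0$. Such $b$ exist because $(y,y)>0$. Both claims follow by induction on $\dep(y)$.
\end{proof}

\begin{theorem}\label{th:rational}
Let $\mathbf u$ be the sum of the standard basis row vectors indexed by the types $\sigma_a$ with $a\in\Pi$, and let $\mathbf 1$ be the column vector of ones. Then
\[
\sum_{x\in\Phi^+}q^{\dep(x)-1}t^{h(x)}=\mathbf u\,(I-qM(t))^{-1}\mathbf 1,
\]
and
\[
F(t):=\sum_{n\geq0}\#D_n\,t^n=\mathbf u\,(I-M(t))^{-1}\mathbf 1\in\Q(t).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:weight}, $\mathbf uM(t)^k\mathbf 1$ is the sum of $t^{h(y)}$ over the roots $y$ of depth $k+1$. This gives the first formula. A cycle of short edges would produce infinitely many roots in a single $D_n$, so $M(0)$ is nilpotent. Hence $\sum_kM(t)^k$ converges in formal power series to $(I-M(t))^{-1}$, which gives the second.
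\end{proof}

\begin{remark}
The set $D_0$ is described in \cite{Brink}, and $\G$ is obtained from the types $\sigma_a$ by applying \eqref{eq:trans} until no new type appears. Thus one finite computation yields all the numbers $\#D_n$. For example, for the rank $3$ group with labels $2,3,\infty$ one finds
\[
F(t)=\frac{4+3t-t^3}{1-t^2-t^3}=4+3t+4t^2+6t^3+7t^4+10t^5+\cdots,
\]
where the upper bound in \eqref{eq:fu} is $3\cdot4^n$.
\end{remark}

The difference $\dep(x)-h(x)$ is unbounded when a short edge lies on a cycle, as happens in type $\widetilde A_2$. The next result shows that such cycles involve very few roots.

\begin{proposition}\label{pp:short}
Suppose that some closed path in $\G$ begins with a short edge leaving $\sigma$. Then the number of roots of type $\sigma$ in $D_n$ is bounded independently of $n$.
\end{proposition}

\begin{proof}
Let $a$ be the label of the short edge, let $\epsilon=\sigma(a)\in(-1,0)$, and let $g$ be the element spelled by the closed path. Put $b_k=g^{-k}a$ for $k\geq0$. If $x$ is any root of type $\sigma$, then $g^kx$ also has type $\sigma$, and so
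\begin{equation}\label{eq:eps}
(x,b_k)=\epsilon\qquad(k\geq0).
\end{equation}
Furthermore $w=r_ag^k$ ascends from $x$, and for $k\geq1$ the roots $a$ and $b_k$ are distinct elements of $N(w)$. By Proposition~\ref{pp:basic}~(i), $(a,b_k)>-1$.

We claim that $(a,r_xb_k)<1$. Otherwise the positive root $r_xb_k=b_k-2\epsilon x$ dominates $a$. Then $b_k$ dominates the positive root $r_xa=a-2\epsilon x$, which therefore lies in $N(w)$. This is impossible, since $(x,r_xa)=-\epsilon>0$.

Now $(a,r_xb_k)=(a,b_k)-2\epsilon^2$. So if $(a,b_k)\geq1$, then $(a,r_xb_k)\in(-1,1)$. It follows that $(a,b_k)$ lies in the finite set $\Gamma\cup(\Gamma+2\epsilon^2)$ for all $k\geq1$. By the Cayley--Hamilton theorem, the sequence $(a,g^{-k}a)$ satisfies a linear recurrence that can be run in both directions. As it takes finitely many values, it is purely periodic. Its initial term is $1$, so some $b=b_k$ satisfies $b\neq a$ and $(a,b)=1$.

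The non-zero vector $b-a$ is fixed by $r_a$ and $r_b$. By \eqref{eq:eps}, every root $x$ of type $\sigma$ satisfies $r_br_ax=x+2\epsilon(b-a)$, and hence
\[
(r_br_a)^jx=x+2j\epsilon(b-a)\qquad(j\in\Z).
\]
Given two roots $x,x'$ of type $\sigma$, we can thus choose $j$ so that both images have a negative coefficient, and so are negative roots. Therefore $(x,x')>-1$. If $x$ and $x'$ are distinct and lie in the same $D_n$, then neither dominates the other, so $(x,x')\in\Gamma$.

It remains to bound the size of a set of roots whose mutual inner products lie in $\Gamma$ (compare \cite{NR}). We use the usual argument for sets with few distances. For each member $x$ of the set, the polynomial function $v\mapsto\prod_{\gamma\in\Gamma}((x,v)-\gamma)$ is non-zero at $x$ and vanishes at all the other members. These polynomials are therefore linearly independent, and they have degree at most $\#\Gamma$ in $\#R$ variables.
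\end{proof}

\section{A Separating Reflection}\label{sec:sep}

Throughout this section $W$ is irreducible, infinite and not affine. We construct a reflection $z$ such that, in a reduced product containing $z$, the factors on its two sides can be chosen independently.

Following Behrstock and Charney \cite{BC}, call two distinct walls \emph{strongly separated} if they are not transverse and no wall is transverse to both. To find such a pair we use a Coxeter element $c$, that is, the product of the elements of $R$ in some order.

\begin{lemma}\label{lem:cox}
Every orbit of $\langle c\rangle$ on $\Phi$ is infinite.
\end{lemma}

\begin{proof}
Speyer \cite{Speyer} proved that $\ell(c^n)=n\ell(c)$ for all $n\geq0$. Hence $N(c^n)$ is the disjoint union of the sets $c^{-i}N(c)$ with $0\le i<n$, and an orbit meeting $N(c)$ is infinite. A finite orbit containing roots of both signs would meet $N(c)$. So if there is a finite orbit, there is one consisting of positive roots.

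Its sum $v$ is non-zero, has non-negative coefficients, and is fixed by $c$. Each $r_a$ occurs once in $c$ and alters only the coefficient of $a$, so $(v,a)=0$ for all $a\in\Pi$. Let $G$ be the Gram matrix of $\Pi$. By the Perron--Frobenius theorem, $1$ is the largest eigenvalue of the irreducible non-negative matrix $I-G$. Thus $G$ is singular and positive semidefinite, and $W$ is affine, a contradiction.
\end{proof}

\begin{proposition}\label{pp:strong}
There is a pair of strongly separated walls.
\end{proposition}

\begin{proof}
The group $W$ acts properly by isometries on its Davis complex $X$, a proper CAT(0) space. For each root $x$, the fixed set $X_x$ of $r_x$ is non-empty and convex, and a bounded set meets only finitely many of the $X_x$. If $\partial x$ and $\partial y$ are transverse, then the finite group $\langle r_x,r_y\rangle$ has a fixed point, so $X_x\cap X_y\neq\emptyset$.

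By Caprace and Fujiwara \cite[Section 4]{CF} (see also \cite[Proposition 3.1]{DNST}), $c$ is a rank one isometry of $X$. By \cite[Theorem 5.4]{BF} it therefore has a contracting axis $L$. This means that, for some $B>0$, the nearest point projection $\pi\colon X\to L$ maps each ball disjoint from $L$ to a set of diameter at most $B$. By continuity, the same holds for the closed ball of radius $d(p,L)$ about any point $p$.

A geodesic segment $[p,q]$ with $d(\pi p,\pi q)=4B$ must come within $2B$ of $L$. Indeed, its length is at most $d(p,L)+4B+d(q,L)$. It is thus covered by the closed balls of radii $d(p,L)$ and $d(q,L)$ about $p$ and $q$, together with one closed ball of radius $2B$ centred on the segment. If the last ball missed $L$, we would have $d(\pi p,\pi q)\le3B$.

Suppose that the interval $\pi(X_x)$ has length greater than $8B$. Each of its points lies in a closed subinterval $J$ of length $4B$, and some geodesic segment in $X_x$ projects onto $J$ with ends going to ends. Hence each point of $\pi(X_x)$ is within $6B$ of $X_x$. Fix $o\in L$. Whenever $c^io\in\pi(X_x)$, the root $c^{-i}x$ belongs to the finite set of roots $y$ with $d(o,X_y)\le6B$. By Lemma~\ref{lem:cox}, the size of that set bounds the number of such $i$.

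Consequently the lengths of all the intervals $\pi(X_x)$ are bounded by a single constant $\Lambda$. Fix $x$, and choose $n$ so that $\pi(X_x)$ and $\pi(X_{c^nx})=c^n\pi(X_x)$ are more than $\Lambda$ apart. No $X_y$ meets both $X_x$ and $X_{c^nx}$, so $\partial x$ and $\partial(c^nx)$ are strongly separated.
\end{proof}

Choose roots $x_1\dom x_0$ with strongly separated walls, and define $x_i$ for all $i\in\Z$ by $x_{i+1}=-r_{x_i}x_{i-1}$. By induction in both directions, $x_{i+1}\dom x_i$ and the walls of these two roots are strongly separated. Also $x_{i+1}+x_{i-1}=2(x_0,x_1)x_i$, from which we get $r_{x_i}x_j=-x_{2i-j}$.

Write $H_i=H(x_i)$. These sets decrease strictly as $i$ increases. Their intersection is empty, since two elements of $W$ are separated by only finitely many walls. Strong separation gives:
\begin{equation}\label{eq:sep}
\text{no wall cuts both $H_{i+1}$ and $H_i^c$.}
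\end{equation}
Put
\[
z=r_{x_0},\qquad f=r_{x_{-4}},\qquad K=H_{-3}.
\]

We now normalize these choices. Take $p\notin K$, so that $zp\in H_3$. A palindromic reduced word for $p^{-1}zp$ gives a geodesic from $p$ to $zp$ which is reversed by $z$. This geodesic has a vertex in $H_{-2}\setminus H_{-1}$. After translating the whole configuration by an element of $W$, we may assume that this vertex is $1$. Thus
\[
1\in H_{-2}\setminus H_{-1},\qquad z\in H_1,
\]
and the geodesic visits $p$, $1$, $z$ in this order. If $y\in N(z)$, then $\partial y$ separates $1$ from $z$. It cuts $H_{-2}$, so by \eqref{eq:sep} it does not cut $K^c$. Since $p\notin H(y)$, we conclude that
\begin{equation}\label{eq:K}
H(y)\subseteq K\qquad\text{for all }y\in N(z).
\end{equation}

\begin{lemma}\label{lem:glue}
Suppose that $v\cdot z$ and $z\cdot w$ are reduced. Then:

\noindent\textup{(i)} $v\cdot z\cdot w$ is reduced;

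\noindent\textup{(ii)} if $u\le vzw$, then $v\le u$ or $u\le vz$.
\end{lemma}

\begin{proof}
Take geodesics $\gamma_1$ from $v^{-1}$ to $1$, $\gamma_2$ from $1$ to $z$, and $\gamma_3$ from $z$ to $zw$. Both $\gamma_1\gamma_2$ and $\gamma_2\gamma_3$ are geodesic, and $\gamma_2$ crosses $\partial x_{-1}$ and $\partial x_1$. So $\gamma_1$ lies in $H_{-1}^c$ and $\gamma_3$ lies in $H_1$. By \eqref{eq:sep}, the walls crossed by $\gamma_1$ do not cut $H_0$, and those crossed by $\gamma_3$ do not cut $H_0^c$. The latter walls do cut $H_0$, so no wall is crossed by both $\gamma_1$ and $\gamma_3$. This proves (i).

For (ii), put $q=v^{-1}u$. Every wall separating $v^{-1}$ from $q$ is crossed by $\gamma_1\gamma_2\gamma_3$. If $q\in H_0$, then each wall crossed by $\gamma_1$ has $q$ and $z$ on the same side, and so separates $v^{-1}$ from $q$. Hence $v\le u$. If $q\notin H_0$, then no wall crossed by $\gamma_3$ separates $v^{-1}$ from $q$. Hence $u\le vz$.
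\end{proof}

\begin{lemma}\label{lem:sync}
There is a type $\sigma_*$, taking only the values $\pm1$, such that $\sigma_{zx}=\sigma_*$ whenever $z$ ascends from $x$.
\end{lemma}

\begin{proof}
The roots $x_{-1}$ and $x_0$ are positive, since $1\notin H_{-1}$. Put $\sigma_*=\sigma_{x_0}$, and let $b\in D_0$. If $\partial b$ cut $H_0$, it would not cut $H_{-1}^c$. This set contains $1\notin H(b)$, so we would have $b\dom x_{-1}$, and hence $b=x_{-1}$. But $\partial x_{-1}$ does not cut $H_0$. Therefore $\partial b$ does not cut $H_0$, which means that $x_0\dom\eta b$ for some sign $\eta$. Thus $\sigma_*(b)=\eta$.

Suppose that $z$ ascends from $x$, and put $y=zx$. As $z\cdot r_x$ is reduced, both $z$ and $zr_x$ lie in $H_1$, and they are separated by $\partial y$. So $\partial y$ does not cut $H_0^c$, which contains $1\notin H(y)$. Hence $y\dom x_0\dom\eta b$, and $\sigma_y(b)=\eta$.
\end{proof}

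\begin{definition}
Let $\Omega=\{\,u\in W\mid z\cdot u\cdot z\text{ is reduced}\,\}$.
\end{definition}

Clearly $\Omega^{-1}=\Omega$. By Lemma~\ref{lem:glue}~(i) and induction,
\begin{equation}\label{eq:chain}
zu_1zu_2\cdots zu_kz\quad\text{is reduced whenever }u_1,\dots,u_k\in\Omega.
\end{equation}

\begin{lemma}\label{lem:ext}
\textup{(i)} If $g,g'\in W$ and $gK\cap g'K=\emptyset$, then $g^{-1}g'\in\Omega$.

\noindent\textup{(ii)} We have $f\in\Omega$. For each $w\in W$ there are $e,e'\in\{1,f\}$ with $ewe'\in\Omega$.
\end{lemma}

\begin{proof}
(i) Join $gz$, $g$, $g'$, $g'z$ in this order by three geodesics. The first crosses the walls $\partial(gy)$ with $y\in N(z)$. Now $g\notin H(gy)$, and $H(gy)\subseteq gK$ by \eqref{eq:K}, while $g'$ and $g'z$ lie in $g'K$. So none of $g$, $g'$, $g'z$ lies in $H(gy)$, and the other two geodesics do not cross $\partial(gy)$. The same argument applies to the walls crossed by the third geodesic. Hence no wall is crossed twice.

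(ii) Since $fK=H_{-5}^c$, the sets $K$ and $fK$ are disjoint, and so $f\in\Omega$. By \eqref{eq:sep}, no wall cuts both of them. Choose $e\in\{1,f\}$ so that the wall bounding $wK$ does not cut $eK$. Then either $eK$ is disjoint from $wK$, or it is contained in $wK$ and so is disjoint from $wfK$. Now apply (i).
\end{proof}

The next lemma is what will rule out oscillation in $\#D_n/\omega^n$. The link between extreme rays of inversion sets and deletable letters that is used in its proof is due to Dyer \cite{Dyer}.

\begin{lemma}\label{lem:aper}
There are $u,u'\in\Omega$ with $\ell(u)=\ell(u')+1$.
\end{lemma}

\begin{proof}
Suppose first that $m_{ab}=\infty$ for all distinct $a,b\in\Pi$. Then $\#R\geq3$, and the unique reduced word for $z$ begins and ends with the same generator. If $s$ and $s'$ are two other generators, take $u=ss'$ and $u'=s$.

Otherwise choose distinct $a,b\in\Pi$ such that $W'=\langle r_a,r_b\rangle$ is finite, with longest element $w_0$. Any given wall cuts $H_i^c$ for all large $i$, and then does not cut $H_{i+1}$. For odd $i$, the set $H_i$ is the image of $K$ under a power of $r_{x_1}r_{x_0}$. Hence there is $g\in W$ such that $gK$ is not cut by the wall of any reflection in $W'$.

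This property persists when $g$ is replaced by the shortest element of $W'g$. After this replacement $g\in H(-a)\cap H(-b)$. Since $g\in gK$, putting $g'=w_0g$ gives
\[
gK\subseteq H(-a)\cap H(-b),\qquad g'K\subseteq H(a)\cap H(b).
\]
By Lemma~\ref{lem:ext}~(i), $u=g^{-1}g'\in\Omega$.

Take a geodesic through $gz$, $g$, $g'$, $g'z$, and let $H(y_1),\dots,H(y_m)$ be the half-spaces that it enters, in order. The root $b$ is one of the $y_i$. The cone spanned by the $y_i$ contains no line, because $(gz)^{-1}$ makes them all positive. It is therefore spanned by those $y_i$ that lie on extreme rays.

If $y_i$ comes from the part between $g'$ and $g'z$, then \eqref{eq:K} gives $H(y_i)\subseteq g'K\subseteq H(a)$. If it comes from the part between $gz$ and $g$, then $H(-y_i)\subseteq gK\subseteq H(-a)$. In both cases $(y_i,a)\geq1$. Since $(b,a)\le0$, these roots do not span the cone. So some $y_i$ from the part between $g$ and $g'$ lies on an extreme ray.

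Delete the corresponding letter from the word for $zuz$. Starting from $gz$, the new word traces a geodesic entering $H(y_1),\dots,H(y_{i-1})$, followed by a geodesic entering $H(r_{y_i}y_{i+1}),\dots,H(r_{y_i}y_m)$. If it were not reduced, some wall would be crossed once in each direction, so that $r_{y_i}y_k=-y_j$ for some $j<i<k$. Then
\[
y_j+y_k=2(y_k,y_i)\,y_i.
\]
The coefficient is positive because the cone contains no line, and this contradicts the extremality of $y_i$. Hence the new word is reduced, and we take $u'$ to be its middle part.
\end{proof}

We also need to know that few elements avoid $z$. This is an instance of growth tightness, and our proof follows the usual pattern for such results. See Yang \cite{Yang} for the general theory of groups with contracting elements, and \cite[Theorem 5.1]{CG} for the existence of such elements in the Cayley graph of $W$.

\begin{lemma}\label{lem:gap}
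Let $\alpha_n$ be the number of elements of length $n$ that cannot be written as a reduced product $w_0zw_1$. Then $\limsup\alpha_n^{1/n}<\omega$.
\end{lemma}

\begin{proof}
Let $\kappa(w)$ be the largest $k$ such that $w$ is a reduced product $w_0zw_1\cdots zw_k$. Multiplying by a generator on either side adds a letter to a given reduced word or, by the exchange condition, deletes one. So it lowers $\kappa$ by at most $1$, and by symmetry it changes $\kappa$ by at most $1$.

Suppose that the lemma is false. Since $\alpha_{n+n'}\le\alpha_n\alpha_{n'}$, we then have $\alpha_n\geq\omega^n$ for all $n$. Put $m=2\ell(f)$, and
\[
A=\{\,u\in\Omega\mid\kappa(u)\le m\,\},\qquad A(t)=\sum_{u\in A}t^{\ell(u)}.
\]
Lemma~\ref{lem:ext}~(ii) gives a map from $\{\,w\mid\kappa(w)=0\,\}$ to $A$ which is at most four-to-one and changes lengths by at most $m$. Hence
\begin{equation}\label{eq:div}
A(t)\to\infty\quad\text{as }t\uparrow1/\omega.
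\end{equation}

Let $Z=(zf)^{m+1}z$, and let $Q$ be the number of elements of length at most $2\ell(Z)$. For $u_1,\dots,u_k\in A$, the product $w=u_1Zu_2Z\cdots u_kZ$ is reduced by \eqref{eq:chain}. Suppose that also $w=u_1'Z\cdots u_k'Z$ with all $u_i'\in A$. We cannot have $u_1(zf)^{m+1}\le u_1'$, because $\kappa(u_1')\le m$. So Lemma~\ref{lem:glue}~(ii) gives $u_1'\le u_1Z$. By symmetry $\ell(u_1)\le\ell(u_1')+\ell(Z)$, and therefore $u_1'$ is within distance $2\ell(Z)$ of $u_1Z$.

Thus there are at most $Q$ possibilities for the first factor, and by induction each $w$ arises from at most $Q^k$ sequences. For $0<t<1/\omega$ and every $k$ we obtain
\[
\bigl(t^{\ell(Z)}A(t)/Q\bigr)^k\le W(t)<\infty.
\]
This forces $A(t)\le Qt^{-\ell(Z)}$, contradicting \eqref{eq:div}.
\end{proof}

\begin{lemma}\label{lem:many}
We have $\limsup\#\{\,x\in\Phi^+\mid\dep(x)=n\,\}^{1/n}\geq\omega$.
\end{lemma}

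\begin{proof}
By Lemma~\ref{lem:ext}~(ii), $\sum_{u\in\Omega}t^{\ell(u)}$ diverges for $t>1/\omega$. For $u\in\Omega$, the product $uzfzu^{-1}$ is reduced by \eqref{eq:chain}. It is a reflection, and the depth of its positive root is $\ell(u)$ plus a constant. If $u'\in\Omega$ gives the same reflection, then $\ell(u')=\ell(u)$, and Lemma~\ref{lem:glue}~(ii) shows that $u'\le uz$. So $u'$ is within distance $\ell(z)$ of $uz$. Each root therefore arises from a bounded number of elements of $\Omega$, and the result follows.
\end{proof}

\section{The Growth of the Hierarchy}

We return to an arbitrary Coxeter group of finite rank. First we observe that the reduction used by Fu to prove \eqref{eq:fu} gives a sharp bound when it is combined with a count in a tree.

\begin{proposition}\label{pp:sharp}
Suppose that $\#R\geq2$ and $n\geq1$. Then
\[
\#D_n\le\#D_0\,(\#D_0-1)^n,
\]
with equality if and only if $m_{ab}=\infty$ for all distinct $a,b\in\Pi$.
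\end{proposition}

\begin{proof}
Put $d=\#D_0\geq2$. For each $x\in\Phi^+\setminus D_0$ choose $y\in D_0$ with $x\dom y$, and call $r_yx$ the parent of $x$. By \cite[Lemma 3.3 and Proposition 3.22]{Fu}, the parent is positive and $h(r_yx)<h(x)$. This organizes $\Phi^+$ into $d$ trees, with $D_0$ as generation $0$. Every child of a root $x'$ has the form $r_yx'$ with $y\in D_0$ and $(x',y)\le-1$. Since $x'$ dominates some elementary root, possibly itself, it has at most $d-1$ children.

Enlarge the trees so that every vertex has exactly $d-1$ children. The elements of $D_n$ lie in generations $1,\dots,n$, and none is an ancestor of another. Sending each to a vertex of generation $n$ equal to it or descended from it gives an injection into a set of size $d(d-1)^n$.

If this injection is onto, then no vertex of generation $1$ was added in the enlargement. So each $a\in\Pi$ has $d-1$ children, and $(a,b)\le-1$ for every other $b\in\Pi$.

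Conversely, suppose that $m_{ab}=\infty$ for all distinct $a,b$. Then all inner products of roots are integers, so $h=\dep-1$ by Proposition~\ref{pp:basic}~(iii). Hence $d=\#R$, and $\#D_n$ is the number of palindromic reduced words of length $2n+1$, which is $d(d-1)^n$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Suppose that $W$ is an infinite Coxeter group of finite rank, with growth rate $\omega$. Then there are constants $C>0$ and $0<\mu<\omega$ such that
\[
\#D_n=C\omega^n+O(\mu^n).
\]
Here $C=\lim_{t\to1/\omega}(1-\omega t)F(t)$, with $F$ as in Theorem~\ref{th:rational}.
\end{theorem}

\begin{proof}
The set $D_n$ is the disjoint union of the corresponding sets for the irreducible factors of $W$, and $\omega$ is the largest of their growth rates. A finite factor contributes only to $D_0$. So we may assume that $W$ is irreducible.

If $W$ is affine, then $\omega=1$. In its Euclidean realization the half-spaces fall into finitely many families of translates, and dominance is inclusion within a family. Each family contributes exactly one root to each $D_n$, so $\#D_n$ is a positive constant.

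From now on $W$ is not affine. Then $\omega>1$ by \cite{dlH}, and Section~\ref{sec:sep} applies. By a \emph{component} we mean a strongly connected component of $\G$ containing at least one edge. For a component $\CC$, let $M_\CC(t)$ be the corresponding diagonal block of $M(t)$, and let $\rho_\CC$ be the spectral radius of $M_\CC(1)$. Then
\begin{equation}\label{eq:det}
\det(I-M(t))=\prod_\CC\det(I-M_\CC(t)).
\end{equation}
For $t>0$, the matrix $M_\CC(t)$ is non-negative and irreducible. We use two consequences of the Perron--Frobenius theorem for such a matrix $T$ with spectral radius $\rho$: for each index $\sigma$,
\begin{equation}\label{eq:PF}
\limsup_{k\to\infty}\bigl((T^k)_{\sigma\sigma}\bigr)^{1/k}=\rho
\qquad\text{and}\qquad
\sum_{k\geq0}\rho^{-k}(T^k)_{\sigma\sigma}=\infty.
\end{equation}

\emph{Step 1: the type $\sigma_*$ lies in a component $\CC_*$, and $M_{\CC_*}(t)=tM_*$ with $M_*$ primitive.}
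Let $x$ be the positive root with $r_x=f$, and let $u\in\Omega$. By \eqref{eq:asc} and \eqref{eq:chain}, the reduced product $zuz$ ascends from $x$. By Lemma~\ref{lem:sync}, both $zx$ and $zuzx$ have type $\sigma_*$. So there is a closed path at $\sigma_*$ of length $\ell(z)+\ell(u)$. By Lemma~\ref{lem:aper}, two such lengths differ by $1$, and hence $M_*=M_{\CC_*}(1)$ is primitive. By \eqref{eq:trans}, every type reachable from $\sigma_*$ takes only the values $\pm1$. So all edges of $\CC_*$ are long.

\emph{Step 2: $\rho_{\CC_*}=\omega$, and $\rho_\CC<\omega$ for $\CC\neq\CC_*$.}
Let $\sigma=\sigma_x$ lie in a component $\CC$. A closed path of length $k$ at $\sigma$ spells an element $w$ of length $k$. The paths spelling a given $w$ have total weight at most $P(x,wx)\le1$. Hence $(M_\CC(1)^k)_{\sigma\sigma}$ is at most the number of elements so spelled, and $\rho_\CC\le\omega$.

Suppose that such an element $w$ is a reduced product $w_0zw_1$. Every reduced word for $w$ ascends from $x$ and ends at $wx$. So by Lemma~\ref{lem:sync}, some closed path at $\sigma$ passes through $\sigma_{zw_1x}=\sigma_*$, and $\CC=\CC_*$. For $\CC\neq\CC_*$ we therefore have $(M_\CC(1)^k)_{\sigma\sigma}\le\alpha_k$, and Lemma~\ref{lem:gap} gives $\rho_\CC<\omega$.

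On the other hand, $\mathbf uM(1)^k\mathbf 1$ is the number of roots of depth $k+1$. By Lemma~\ref{lem:many}, the spectral radius of $M(1)$ is at least $\omega$. This spectral radius is the largest of the $\rho_\CC$, so $\rho_{\CC_*}=\omega$.

\emph{Step 3: if $\CC\neq\CC_*$, then $\det(I-M_\CC(t))\neq0$ for $|t|\le1/\omega$.}
If all edges of $\CC$ are long, then $M_\CC(t)=tM_\CC(1)$ and Step~2 applies. Otherwise let $\sigma=\sigma_x$ be the initial vertex of a short edge of $\CC$. Since $\omega>1$, Lemma~\ref{lem:weight} and Proposition~\ref{pp:short} give
\[
\sum_{k\geq0}\bigl(M_\CC(1/\omega)^k\bigr)_{\sigma\sigma}
=\sum_{y:\ \sigma_y=\sigma}P(x,y)\,\omega^{h(x)-h(y)}<\infty.
\]
By \eqref{eq:PF}, the spectral radius of $M_\CC(1/\omega)$ is less than $1$. For complex $t$ with $|t|\le1/\omega$, the entries of $M_\CC(t)$ are bounded in modulus by those of $M_\CC(1/\omega)$. So $M_\CC(t)$ also has spectral radius less than $1$.

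\emph{Step 4: conclusion.}
By Steps~1 and~2, $\omega$ is a simple eigenvalue of $M_*$, and all its other eigenvalues have smaller modulus. With \eqref{eq:det} and Step~3, this shows that the only zero of $\det(I-M(t))$ in the disc $|t|\le1/\omega$ is a simple zero at $1/\omega$. By Theorem~\ref{th:rational}, $F$ has at most a simple pole there and no other pole in the disc.

If $x$ has type $\sigma_*$, then Lemma~\ref{lem:weight} gives, for $0<t<1/\omega$,
\[
F(t)\geq\sum_{y:\ \sigma_y=\sigma_*}P(x,y)\,t^{h(y)}
=t^{h(x)}\sum_{k\geq0}t^k(M_*^k)_{\sigma_*\sigma_*}.
\]
By \eqref{eq:PF}, the right side tends to $+\infty$ as $t\uparrow1/\omega$. So the pole is present and $C>0$. Finally, $F(t)-C/(1-\omega t)$ is holomorphic on a disc of radius greater than $1/\omega$, which gives the error term.
\end{proof}

\begin{corollary}
Suppose that $W$ is infinite. Then there are $C_1,C_2>0$ such that $C_1\omega^n\le\#D_n\le C_2\omega^n$ for all $n\in\N$, and $\#D_{n+1}/\#D_n\to\omega$. If $\omega>1$, then the number of $m$-small roots is asymptotic to $C\omega^{m+1}/(\omega-1)$.
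\end{corollary}

\begin{proof}
Combine Theorem~\ref{th:main} with the lower bound in \eqref{eq:fu}.
\end{proof}

We close with a consequence for the group itself. A \emph{Perron number} is a real algebraic integer greater than $1$ whose other Galois conjugates all have smaller modulus. Kellerhals and Perren \cite{KP} conjectured that the growth rates of cocompact hyperbolic Coxeter groups are Perron numbers. The Perron property has been verified for various families. In particular, Kolpakov and Talambutsa \cite{KT} obtained it for the class of $\infty$-spanned Coxeter groups by applying Perron--Frobenius theory to automata.

\begin{corollary}
The growth rate of a Coxeter system of finite rank is either $1$ or a Perron number.
\end{corollary}

\begin{proof}
Suppose that $\omega>1$. The series $F$ is rational and has integer coefficients. By Fatou's lemma on such series, its denominator in lowest terms can be taken to be a polynomial $Q\in\Z[t]$ with $Q(0)=1$. By Theorem~\ref{th:main}, $1/\omega$ is a zero of $Q$, and it is the only zero of modulus at most $1/\omega$. Hence $\omega$ is a root of the monic integer polynomial $t^{\deg Q}Q(1/t)$, and all the other roots have smaller modulus.
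\end{proof}

\end{document}
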